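\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ok}{\bar{k}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\power}[2]{{#1 [\![ #2 ]\!]}}
\newcommand{\laurent}[2]{{#1 (\!( #2 )\!)}}

\begin{document}

\title[A short proof of linear independence of multizeta values]{A short proof of Chang's linear independence theorem for multizeta values in positive characteristic}
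\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Chang's theorem that the algebra generated by Thakur's multizeta values over $\overline{\FF_q(\theta)}$ is graded by weight and defined over $\FF_q(\theta)$. The proof also covers Carlitz multiple polylogarithms at all algebraic points of convergence. No transcendence theorem is quoted: the Anderson--Brownawell--Papanikolas criterion is replaced by one dimension count and one estimate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical multiple zeta values}
The multiple zeta values of weight $w$ are the convergent sums $\sum_{n_1>\cdots>n_r\geq1}n_1^{-s_1}\cdots n_r^{-s_r}$, where $s_1,\ldots,s_r$ are positive integers with sum $w$. Goncharov \cite{G97} conjectured that weight defines a grading on the $\QQ$-algebra they generate. One expects even that every linear relation among them over $\overline{\QQ}$ is a combination of rational relations, each involving a single weight. Both problems are open.

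\subsection{Thakur multizeta values and multiple polylogarithms}
Thakur \cite{T04} defined multizeta values (MZVs) over $k=\FF_q(\theta)$, and Chang \cite{C14} proved that the stronger expectation is correct for them (Theorem~\ref{T:MZV} below). He deduced this from the same statement for Carlitz multiple polylogarithms (CMPLs) at algebraic points (Theorem~\ref{T:CMPL}).

Chang's proof realizes each monomial, divided by a power of the Carlitz period, as a value of an entire solution of a Frobenius difference equation. It then applies the criterion of Anderson, Brownawell and Papanikolas \cite[Thm.~3.1.1]{ABP04} (the ABP-criterion) twice, first to separate the weights and then to descend to $k$. That criterion contains the transcendence argument. Its proof uses two lemmas of Thue--Siegel type, a Liouville inequality and the Schwarz--Jensen formula.

Chang's method has been adapted to colored MZVs by Harada \cite{H23}, and to $v$-adic MZVs by Chen \cite{Ch23} and Tsui \cite{Ts26}. Another route is Mahler's method, which Denis \cite{D06} and Estienne \cite{E26} applied to Carlitz logarithms; there the main input is an analogue of Nishioka's theorem. As reported in \cite{Ts26}, Adam and Estienne have also obtained the $v$-adic result by Mahler's method.

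The purpose of this note is to prove Chang's two theorems in full without any such input. Beyond elementary field theory, the linear independence is derived from the Riemann--Roch theorem, the Moore determinant and a formula of Carlitz.

\subsection{Outline and some remarks}
The result on MZVs is stated in \S2. In \S3 we state Theorem~\ref{T:Crit}: relations of controlled height among the values of Frobenius twists of some power series force a relation among the series. The series need not be entire or satisfy any functional equation. The proof, in \S4, takes about a page. Its point is that all the auxiliary functions lie in one finitely generated $\FF_q[t]$-module. The Gauss norm takes only finitely many values on such a module, so a small auxiliary function is zero, and no Liouville inequality is needed. In \S5 we obtain the grading and the descent together, by evaluating a single identity at $t=\theta$ and at $t=\theta^{q^n}$.

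To our knowledge, Theorem~\ref{T:Crit} and its proof are new. The following ideas are borrowed. The plan of passing to CMPLs, lifting a relation to power series and evaluating at $\theta^{q^n}$ is Chang's, with a prototype in \cite[\S3.1.2]{ABP04}. The series come from \cite{P08,CY07,AT09,C14}, normalized as in \cite{M13}, and Lemma~\ref{L:Split} refines the splitting used in \cite[Lem.~5.3.5]{C14}. Lemma~\ref{L:AT} is due to Anderson--Thakur and Chang, and we include its proof. A Riemann--Roch count and a Schwarz inequality already occur in \cite[\S3]{ABP04}. Transporting a relation by a high iterate of a functional equation is the starting point of Mahler's method (see \cite{AF22}).

\section{Main result for multizeta values}

\subsection{Notation}\mbox{}

\smallskip
\begin{tabular}{l@{\ $=$\ }l}
$A$, $A_+$ & the ring $\FF_q[\theta]$, of characteristic $p$, and its set of monic elements.\\
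$k$, $k_\infty$ & the fields $\FF_q(\theta)$ and $\laurent{\FF_q}{1/\theta}$.\\
$\CC_\infty$ & a completed algebraic closure of $k_\infty$, with $|\theta|=q$.\\
$\ok$ & the field of elements of $\CC_\infty$ algebraic over $k$.\\
$\NN$ & $\{1,2,3,\ldots\}$.
\end{tabular}

\subsection{Multizeta values}
For $s\in\NN$ and $d\geq0$, let $S_d(s)$ be the sum of $a^{-s}$ over all $a\in A_+$ of degree $d$. The MZVs of weight $w$ are the sums
\[
\zeta_A(s_1,\ldots,s_r):=\sum_{d_1>\cdots>d_r\geq0}S_{d_1}(s_1)\cdots S_{d_r}(s_r),\qquad s_1+\cdots+s_r=w.
\]
The weight of a monomial in MZVs is the sum of the weights of its factors. Write $\cZ_w$ and $\overline{\cZ}_w$ for the spans of the weight $w$ monomials over $k$ and over $\ok$, with $\cZ_0=k$ and $\overline{\cZ}_0=\ok$. Then $\cZ:=\sum_w\cZ_w$ and $\overline{\cZ}:=\sum_w\overline{\cZ}_w$ are the algebras generated by the MZVs. (By \cite{T10}, a monomial of weight $w$ is an $\FF_p$-linear combination of MZVs of weight $w$, so these are the spaces considered in \cite{C14}. We make no other use of this fact.)

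\begin{theorem}[{Chang \cite[Thm.~2.2.1]{C14}}]\label{T:MZV}
For $1\leq i\leq N$, let $V_i$ be a finite $k$-linearly independent set of monomials in MZVs of weight $w_i$, where $w_1,\ldots,w_N\in\NN$ are distinct. Then $1$ and the elements of $V_1,\ldots,V_N$ are linearly independent over $\ok$. Consequently,
\begin{enumerate}
\item $\overline{\cZ}=\ok\oplus\bigoplus_{w\geq1}\overline{\cZ}_w$;
\item multiplication gives an isomorphism $\ok\otimes_k\cZ\to\overline{\cZ}$.
\end{enumerate}
\end{theorem}

The proof is completed in \S\ref{sub:MZV}.

\section{Linear independence of special values of power series}

\subsection{Twisting operators}
For $\alpha\in\CC_\infty$ with $|\alpha|\geq1$, let $\TT_\alpha$ be the ring of series $f=\sum a_jt^j\in\power{\CC_\infty}{t}$ with $a_j\alpha^j\to0$. It is complete for the multiplicative norm $\|f\|_\alpha:=\max_j|a_j\alpha^j|$. In particular $\|f\|_1=\max_j|a_j|$ is the Gauss norm. For $n\in\NN$ put $f^{(n)}:=\sum a_j^{q^n}t^j$. This defines a continuous ring homomorphism from $\TT_\alpha$ to $\TT_{\alpha^{q^n}}\subset\TT_\alpha$, and
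\begin{equation}\label{E:twist}
f^{(n)}(\alpha^{q^n})=f(\alpha)^{q^n}.
\end{equation}

\subsection{Some notation}
Let $K\subset\ok$ be a finite extension of $k$, not necessarily separable, and let $K_\infty$ be its closure in $\CC_\infty$. For a divisor $\Delta>0$ of the function field $K$, let $L(\Delta)$ be the finite $\FF_q$-vector space of elements of $K$ whose poles are bounded by $\Delta$. Every finite subset of $K$ lies in some $L(\Delta)$, and $L(\Delta)L(\Delta')\subset L(\Delta+\Delta')$. By the Riemann--Roch theorem there are $\gamma,\delta>0$, depending only on $K$ and $\Delta$, such that
\begin{equation}\label{E:RR}
\delta h-\gamma\leq\dim_{\FF_q}L(h\Delta)\leq\delta h+\gamma\qquad\text{for all }h\in\NN.
\end{equation}

\subsection{A linear independence result}

\begin{theorem}\label{T:Crit}
Fix $K$ and $\Delta$ as above, $\alpha\in K$ with $|\alpha|>1$, and $f_1,\ldots,f_m\in\TT_\alpha\cap\power{K_\infty}{t}$. Suppose that for infinitely many $n\in\NN$ there is a relation
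\begin{equation}\label{E:hyp}
\sum_{i=1}^m b_if_i^{(n)}(\alpha)=0\qquad\text{with }b_i\in L(q^n\Delta)\text{ and }b_1\neq0.
\end{equation}
Then $\sum_{i=1}^mP_if_i=0$ for some $P_1,\ldots,P_m\in K[t]$ with $P_1\neq0$.
\end{theorem}

\section{Proof of Theorem~\ref{T:Crit} and a descent property}

We may assume that $\alpha$ is not a $p$-th power in $K$. Indeed, since $|K^\times|$ is discrete, we can write $\alpha=\beta^{p^e}$ with $\beta\in K\setminus K^p$. The hypotheses hold for $\beta$ and the series $f_i(t^{p^e})$. From a relation $\sum_i P_i(t)f_i(t^{p^e})=0$ with $P_1\neq0$ we get the required relation among the $f_i$, by keeping only the exponents in one residue class modulo $p^e$ that occurs in $P_1$. Enlarging $\Delta$, we also assume that $\alpha\in L(\Delta)$.

We write $Q:=q^n$. After a lemma, the proof has two steps.
\begin{itemize}
\item[] \textbf{Step I}: We interpolate a multiple of \eqref{E:hyp} by polynomials $P_i$ of degree less than $Q-n$, with coefficients in a fixed finite set.
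\item[] \textbf{Step II}: We show that $\sum_i P_if_i=0$ when $n$ is large.
\end{itemize}

\subsection{A Schwarz lemma}

\begin{lemma}\label{L:Schwarz}
If $E\in\TT_\alpha\cap\power{K_\infty}{t}$ and $E^{(n)}(\alpha)=0$, then $\|E\|_1\leq|\alpha|^{1-Q}\|E\|_\alpha$.
\end{lemma}

\begin{proof}
As $\alpha\notin K^p$, the extension $K/\FF_q(\alpha)$ is separable \cite[Prop.~3.10.2]{S09}. So $K_\infty=K\cdot\laurent{\FF_q}{1/\alpha}$ is separable over $\laurent{\FF_q}{1/\alpha}$ and does not contain $\alpha^{1/p}$. Hence $\alpha^{1/Q}$ has degree $Q$ over $K_\infty$. Write $E=\sum e_it^i$. The $Q$-th root of the equation $E^{(n)}(\alpha)=0$ is
\[
\sum_{r=0}^{Q-1}\alpha^{r/Q}\sum_{j\geq0}e_{r+jQ}\,\alpha^j=0.
\]
The inner sums lie in $K_\infty$, so they all vanish. Now $|e_i|\leq|\alpha|^{-i}\|E\|_\alpha$ for every $i$. This gives the required bound on $|e_i|$ for $i\geq Q$, and for $r<Q$ it gives
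\[
|e_r|\leq\max_{j\geq1}|e_{r+jQ}\,\alpha^j|\leq\max_{j\geq1}|\alpha|^{j(1-Q)}\|E\|_\alpha=|\alpha|^{1-Q}\|E\|_\alpha.\qedhere
\]
\end{proof}

\subsection{Proof of Step I}
Fix $h\in\NN$ with $\delta h>m(\gamma+\delta)$. Let $n$ and $b_1,\ldots,b_m$ satisfy \eqref{E:hyp}, and let $U$ be the space of polynomials in $t$ of degree less than $Q-n$ with coefficients in $L(h\Delta)$. Since $\alpha^j\in L(Q\Delta)$ for $0\leq j\leq Q$, we have an $\FF_q$-linear map
\begin{align*}
L(hQ\Delta)\times U^m&\longrightarrow L\big((h+1)Q\Delta\big)^m,\\
(\lambda,P_1,\ldots,P_m)&\longmapsto\big(P_i^{(n)}(\alpha)-\lambda b_i\big)_{1\leq i\leq m}.
\end{align*}
By \eqref{E:RR}, the dimension of the source minus that of the target is at least
\begin{multline*}
(\delta hQ-\gamma)+m(Q-n)(\delta h-\gamma)-m\big(\delta(h+1)Q+\gamma\big)\\
=\big(\delta h-m(\gamma+\delta)\big)q^n-mn(\delta h-\gamma)-(m+1)\gamma.
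\end{multline*}
For large $n$ this is positive, so the kernel contains some $(\lambda,P_1,\ldots,P_m)\neq0$. By the bound on the degrees,
\begin{equation}\label{E:deg}
|\alpha|^{1-Q}\|P_i\|_\alpha\leq|\alpha|^{-n}\|P_i\|_1.
\end{equation}
If $\lambda$ were zero, Lemma~\ref{L:Schwarz} and \eqref{E:deg} would give $\|P_i\|_1\leq|\alpha|^{-n}\|P_i\|_1$, and so $P_i=0$ for every $i$. Thus $\lambda\neq0$. Since $P_1^{(n)}(\alpha)=\lambda b_1$, it follows that $P_1\neq0$.

\subsection{Proof of Step II}
Put $E:=\sum_i P_if_i$. Then $E^{(n)}(\alpha)=\lambda\sum_i b_if_i^{(n)}(\alpha)=0$. By Lemma~\ref{L:Schwarz} and \eqref{E:deg},
\begin{equation}\label{E:small}
\|E\|_1\leq|\alpha|^{-n}\max_{c\in L(h\Delta)}|c|\cdot\max_i\|f_i\|_\alpha,
\end{equation}
and the right side tends to $0$ as $n\to\infty$.

On the other hand, $E$ lies in the $\FF_q[t]$-module $M$ generated by the finitely many series $cf_i$ with $c\in L(h\Delta)$, and $M$ does not depend on $n$. Every nonzero element of $\FF_q[t]$ has Gauss norm $1$. So, by the ultrametric inequality, nonzero elements of $M$ with pairwise distinct Gauss norms are linearly independent over $\FF_q[t]$. As $M$ has finite rank, $\|\cdot\|_1$ takes only finitely many values on $M$. Hence \eqref{E:small} forces $E=0$ for large $n$. This proves Theorem~\ref{T:Crit}.\qed

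\subsection{A descent property}

\begin{lemma}\label{L:Descent}
Let $Z_1,\ldots,Z_m\in\CC_\infty$ be linearly independent over $k$, and let $P_1,\ldots,P_m\in\ok[t]$. If $\sum_iP_i(\theta^{q^n})Z_i^{q^n}=0$ for all $n\in\NN$, then every $P_i$ is zero.
\end{lemma}

\begin{proof}
Write $P_i=\sum_{j=1}^dc_jp_{ij}$, where $p_{ij}\in\FF_q[t]$ and $c_1,\ldots,c_d\in\ok$ are linearly independent over $\FF_q$. With $y_j:=\sum_ip_{ij}(\theta)Z_i$, the hypothesis reads $\sum_jc_jy_j^{q^n}=0$. Therefore
\[
\sum_{j=1}^dc_j^{q^{d-n}}y_j^{q^d}=0\qquad(n=1,\ldots,d).
\]
The determinant of this system is, up to sign, the Moore determinant of $c_1,\ldots,c_d$. It is nonzero because the $c_j$ are $\FF_q$-linearly independent \cite[\S1.3]{Go96}. So all $y_j$ vanish. Then all $p_{ij}(\theta)$ vanish, and hence so do all $p_{ij}$.
\end{proof}

\section{Linear independence of monomials of Carlitz multiple polylogarithms}

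\subsection{Carlitz multiple polylogarithms}
For $i\geq0$ put $\LL_i:=\prod_{j=1}^i(t-\theta^{q^j})$ and $\ell_i:=\LL_i(\theta)$. A \emph{word} is a sequence $\bx=((s_1,u_1),\ldots,(s_r,u_r))$ of letters from $\NN\times\ok^\times$, and its weight is $\wt(\bx):=s_1+\cdots+s_r$. We call $\bx$ \emph{convergent} if the general term of
\[
\Li(\bx):=\sum_{i_1>\cdots>i_r\geq0}\ \prod_{\nu=1}^r\frac{u_\nu^{q^{i_\nu}}}{\ell_{i_\nu}^{s_\nu}}
\]
tends to $0$ as $i_1\to\infty$. These sums are the values of Chang's CMPLs $\Li_{(s_1,\ldots,s_r)}$ at the algebraic points of their full domains of convergence; we omit points with a zero coordinate, where the value is $0$. The empty word is convergent, with weight $0$ and value $1$. The \emph{prefixes} of $\bx$ are the words formed by its first $j$ letters, $0\leq j\leq r$.

The general term above has absolute value
\begin{equation}\label{E:term}
q^{\wt(\bx)q/(q-1)}\prod_{\nu=1}^r\Big(|u_\nu|\,q^{-s_\nu q/(q-1)}\Big)^{q^{i_\nu}}.
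\end{equation}
At the index $(i_1+1,\ldots,i_{r-1}+1,0)$, this is a positive constant times the $q$-th power of the same quantity for the first $r-1$ letters at $(i_1,\ldots,i_{r-1})$. Hence prefixes of convergent words are convergent.

Let $\fM_w$ be the $k$-span of the values $\Li(\bx)$ of the convergent words of weight $w$. We have the stuffle inclusion
\begin{equation}\label{E:stuffle}
\fM_w\fM_{w'}\subset\fM_{w+w'}.
\end{equation}
To see it, multiply out $\Li(\bx)\Li(\bx')$ and group the terms by the relative order of their indices. Each group is the convergent series of a word of weight $w+w'$, in which two letters $(s,u)$ and $(s',u')$ with equal indices merge into $(s+s',uu')$.

\subsection{Special series and formulas}
Each $\LL_i$ is a unit of $\TT_\theta$ with $\|\LL_i\|_\theta=|\ell_i|$. So for a convergent word $\bx$ the series
\[
F_\bx:=\sum_{i_1>\cdots>i_r\geq0}\ \prod_{\nu=1}^r\frac{u_\nu^{q^{i_\nu}}}{\LL_{i_\nu}^{s_\nu}}
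\]
converges in $\TT_\theta$, and $F_\bx(\theta)=\Li(\bx)$. For the empty word, $F_\bx=1$. If $K$ contains all the $u_\nu$, then $F_\bx\in\power{K_\infty}{t}$.

\begin{lemma}\label{L:Split}
Let $\bx$ be a convergent word with $\theta,u_1,\ldots,u_r\in L(\Delta)\subset K$, and let $n,w\in\NN$ with $w\geq\wt(\bx)$. Then
\begin{equation}\label{E:Split}
\LL_n^wF_\bx=\sum_{\by\text{ prefix of }\bx}C_{\bx,\by}\,F_\by^{(n)}
\end{equation}
for polynomials $C_{\bx,\by}\in K[t]$, depending on $n$ and $w$, such that
\begin{enumerate}
\item if $\wt(\by)=w$, then $\by=\bx$ and $C_{\bx,\by}=1$;
\item if $\wt(\by)<w$, then $C_{\bx,\by}(\theta^{q^n})=0$;
\item $C_{\bx,\by}(\theta)\in L(3wq^n\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split the sum $F_\bx$ according to the number $j$ of indices that are at least $n$, and use $\LL_{n+i}=\LL_n\LL_i^{(n)}$ for those indices. This gives \eqref{E:Split}, where for the prefix $\by$ of length $j$,
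\[
C_{\bx,\by}=\sum_{n>i_{j+1}>\cdots>i_r\geq0}\LL_n^{w-\wt(\bx)}\prod_{\nu=j+1}^ru_\nu^{q^{i_\nu}}\Big(\frac{\LL_n}{\LL_{i_\nu}}\Big)^{s_\nu}.
\]
For $j=r$ this means $\LL_n^{w-\wt(\bx)}$, which gives (1). Each summand is a product of at most $w$ factors $u_\nu^{q^i}\in L(q^n\Delta)$ and exactly $w-\wt(\by)$ factors $\LL_n/\LL_i$ with $0\leq i<n$. Each $\LL_n/\LL_i$ is a polynomial vanishing at $\theta^{q^n}$, which gives (2). Its value at $\theta$ is an element of $A$ of degree at most $q+\cdots+q^n\leq2q^n$, which gives (3).
\end{proof}

\subsection{Linear independence result}

\begin{theorem}[{Chang \cite[Thm.~5.4.3]{C14}}]\label{T:CMPL}
The natural map
\[
\bigoplus_{w\geq0}\ok\otimes_k\fM_w\longrightarrow\CC_\infty
\]
is injective. Hence all assertions of Theorem~\ref{T:MZV} hold with CMPLs at algebraic points in place of MZVs.
\end{theorem}

\begin{proof}
Choose for each $\fM_w$ a $k$-basis consisting of values of words. If the map is not injective, these values satisfy a nontrivial relation
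\begin{equation}\label{E:rel}
\sum_{\bx\in X}a_\bx\Li(\bx)=0,\qquad a_\bx\in\ok^\times,
\end{equation}
with $X$ finite. Let $\bx_1\in X$ have maximal weight $w$; clearly $w\geq1$. Adjoin to $X$ all missing prefixes of its words, with coefficients $a_\bx=0$. The new words have weight less than $w$, so the values of the weight $w$ words in $X$ are still linearly independent over $k$. Choose $K$ and $\Delta$ so that $L(\Delta)$ contains $\theta$, all $a_\bx$, and all $u_\nu$ occurring in $X$.

First evaluate \eqref{E:Split} at $t=\theta$. Multiplying \eqref{E:rel} by $\ell_n^w$, we obtain for every $n\in\NN$
\[
\sum_{\by\in X}b_\by F_\by^{(n)}(\theta)=0,\qquad b_\by:=\sum_{\bx}a_\bx C_{\bx,\by}(\theta),
\]
where $\bx$ runs over the words of $X$ with prefix $\by$. By parts (1) and (3) of Lemma~\ref{L:Split}, we have $b_{\bx_1}=a_{\bx_1}\neq0$ and $b_\by\in L(q^n(3w+1)\Delta)$. Theorem~\ref{T:Crit}, with $\alpha=\theta$ and the divisor $(3w+1)\Delta$, gives $P_\bx\in K[t]$ such that
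\[
\sum_{\bx\in X}P_\bx F_\bx=0\qquad\text{and}\qquad P_{\bx_1}\neq0.
\]

Now multiply this identity by $\LL_n^w$ and substitute \eqref{E:Split}. Every $F_\by^{(n)}$ converges at $t=\theta^{q^n}$, so we may evaluate there. By \eqref{E:twist} and parts (1) and (2) of Lemma~\ref{L:Split}, the result is
\[
\sum_{\bx\in X,\ \wt(\bx)=w}P_\bx(\theta^{q^n})\Li(\bx)^{q^n}=0\qquad\text{for all }n\in\NN.
\]
Lemma~\ref{L:Descent} yields $P_{\bx_1}=0$, a contradiction. So the map is injective.

By \eqref{E:stuffle}, the monomials of weight $w$ span $\fM_w$, and $\fM:=\sum_w\fM_w$ is the $k$-algebra generated by all the values. The assertions on linear independence and on the grading follow at once. Finally, our injective map factors through the surjection $\bigoplus_w\ok\otimes_k\fM_w\to\ok\otimes_k\fM$. So $\ok\otimes_k\fM$ maps isomorphically onto the $\ok$-algebra generated by the values.
\end{proof}

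\subsection{Application to MZVs}\label{sub:MZV}

\begin{lemma}[{cf.~\cite[\S3.7]{AT90}, \cite[Thm.~5.5.2]{C14}}]\label{L:AT}
Every MZV of weight $w$ lies in $\fM_w$.
\end{lemma}

\begin{proof}
Put $D_i:=\prod_{j=0}^{i-1}(\theta^{q^i}-\theta^{q^j})$ and $e_d(x):=\prod_{a\in A,\,\deg a<d}(x-a)$. Carlitz's formulas \cite{Ca35} (see \cite[\S3.1]{Go96}) state that $e_d(x)=D_d\sum_{i=0}^dx^{q^i}/(D_i\ell_{d-i}^{q^i})$ and $e_d(\theta^d)=D_d$. Hence
\[
\prod_{a\in A_+,\ \deg a=d}\Big(1-\frac xa\Big)=\frac{e_d(\theta^d-x)}{e_d(\theta^d)}=1-\sum_{i=0}^d\frac{x^{q^i}}{D_i\ell_{d-i}^{q^i}}.
\]
Let $G_i(Y):=D_i^{-1}\prod_{j=1}^i(\theta^{q^i}-Y^{q^j})\in k[Y]$. Then $G_i(\theta^{q^d})$ equals $D_i^{-1}(\ell_d/\ell_{d-i})^{q^i}$ for $i\leq d$, and it vanishes for $i>d$. Taking the logarithmic derivative above and then replacing $x$ by $\ell_dx$, we get
\[
\sum_{s\geq1}\ell_d^sS_d(s)x^{s-1}=\Big(1-\sum_{i\geq0}G_i(\theta^{q^d})x^{q^i}\Big)^{-1}.
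\]
Since $\deg G_i\leq q^i\cdot q/(q-1)$, the coefficient of $x^{s-1}$ in $(1-\sum_iG_i(Y)x^{q^i})^{-1}$ is a polynomial $\sum_mc_{s,m}Y^m\in k[Y]$ of degree at most $(s-1)q/(q-1)$. Thus $S_d(s)=\sum_mc_{s,m}(\theta^m)^{q^d}/\ell_d^s$ for all $d\geq0$, and
\[
\zeta_A(s_1,\ldots,s_r)=\sum_{m_1,\ldots,m_r}c_{s_1,m_1}\cdots c_{s_r,m_r}\Li\big((s_1,\theta^{m_1}),\ldots,(s_r,\theta^{m_r})\big).
\]
The words in this finite sum are convergent by \eqref{E:term}, because $m_\nu<s_\nu q/(q-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:MZV}]
Lemma~\ref{L:AT} and \eqref{E:stuffle} show that $\cZ_w\subset\fM_w$. By Theorem~\ref{T:CMPL}, the map $\bigoplus_{w\geq0}\ok\otimes_k\cZ_w\to\CC_\infty$ is therefore injective. All assertions follow as in the last paragraph of the proof of that theorem.
\end{proof}

\subsection{Two remarks on difference equations}
The proof is now complete. We add that Theorem~\ref{T:Crit} also yields the axiomatic form of Chang's result, and the ABP-criterion itself.

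Let $\mathcal E$ be the ring of entire series in $\power{\ok}{t}$ whose coefficients generate a finite extension of $k_\infty$. Finitely many coefficients generate this extension, so it lies in some $K_\infty$. Suppose that a column $f$ over $\mathcal E$ satisfies $f=Bf^{(1)}$ for a square matrix $B$ over $\ok[t]$, and that $\rho f(\theta)=0$ for a row $\rho$ over $\ok$. Then
\begin{equation}\label{E:iterate}
\rho B_nf^{(n)}(\theta)=0,\qquad\text{where }B_n:=\big(BB^{(1)}\cdots B^{(n-1)}\big)(\theta).
\end{equation}
For suitable $K$ and $\Delta$, the entries of $f$ lie in $\power{K_\infty}{t}$, those of $\rho$ in $L(\Delta)$, and those of $B^{(i)}(\theta)$ in $L(q^i\Delta)$ for all $i\geq0$. The entries of $\rho B_n$ then lie in $L(q^n\Delta)$.

\begin{remark}
Let $\Omega\in\mathcal E$ be the usual series with $\Omega=(t-\theta^q)\Omega^{(1)}$ and $\Omega(\theta)=1/\tilde\pi$, where $\tilde\pi$ is the Carlitz period. It vanishes at $\theta^{q^n}$ for all $n\in\NN$. If $Z_j$ has the \emph{MZ property} with weight $w_j$ \cite[Def.~3.4.1]{C14}, then there are $c_j\in k^\times$, a column $\psi_j$ over $\mathcal E$ and a matrix $\Phi_j$ over $\ok[t]$ such that:
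\begin{itemize}
\item $\psi_j=\Phi_j^{(1)}\psi_j^{(1)}$, and $\Phi_j$ has last column $(0,\ldots,0,1)^{\rm tr}$;
\item $\psi_j(\theta)$ has last entry $z_j:=c_jZ_j/\tilde\pi^{w_j}$;
\item $\psi_j(\theta^{q^n})=(0,\ldots,0,z_j^{q^n})^{\rm tr}$ for all $n\in\NN$.
\end{itemize}
We also allow $Z_j=1$, with $w_j=0$ and $c_j=\Phi_j=\psi_j=1$. Then \cite[Thm.~3.4.5]{C14} says that finitely many such $Z_j$ are linearly independent over $\ok$ if those of each weight are linearly independent over $k$.

To prove this, suppose that $\sum_j a_jZ_j=0$ with all $a_j\in\ok^\times$, and that $w:=w_1$ is maximal. Stack the columns $\Omega^{w-w_j}\psi_j$ to form $f$, and let $B$ be block diagonal with blocks $(t-\theta^q)^{w-w_j}\Phi_j^{(1)}$. Let $\rho$ have $a_j/c_j$ in the last position of the $j$-th block and zeros elsewhere, so that $\rho f(\theta)=0$. In the last position of the first block, $\rho B_n$ has the entry $a_1/c_1\neq0$. By \eqref{E:iterate} and Theorem~\ref{T:Crit}, $Pf=0$ for a row $P$ over $\ok[t]$ that is nonzero in this position. Evaluating at the points $\theta^{q^n}$ contradicts Lemma~\ref{L:Descent}, applied to the $z_j$ with $w_j=w$.
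\end{remark}

\begin{remark}
Suppose that $f$ has $N$ entries and that $\det B$ vanishes at most at $\theta^q$. The ABP-criterion says that $\rho=P(\theta)$ for some row $P$ over $\ok[t]$ with $Pf=0$.

To prove this, number the entries so that $f_1,\ldots,f_m$ is a maximal $K[t]$-linearly independent subfamily. The rows $P\in K[t]^N$ with $Pf=0$ form a direct summand of rank $N-m$, so their values at $\theta$ form a $K$-space of dimension $N-m$. If $\rho$ lies outside it, the entries of $f(\theta)$ satisfy $N-m+1$ independent relations. As $B_n$ is invertible, \eqref{E:iterate} gives as many for $f^{(n)}(\theta)$, with coefficients in $L(q^n\Delta)$ for a fixed $\Delta$. Eliminating the last $N-m$ entries by Cramer's rule leaves a nontrivial relation among $f_1^{(n)}(\theta),\ldots,f_m^{(n)}(\theta)$ with coefficients in $L(q^n(N+1)\Delta)$. One of the $m$ coefficients is nonzero for infinitely many $n$. So Theorem~\ref{T:Crit} contradicts the independence of $f_1,\ldots,f_m$.
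\end{remark}

\end{document}
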